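\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Collapse in nonlinear Helmholtz scattering]{Collapse and the sharp growth
threshold in stationary scattering for the nonlinear Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether every incident wave, however large, has a scattering solution for
$-\Delta u-k^2u=g(x,|u|)u$ in $\R^N$, where $N\ge2$ and $g$ is real and compactly
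supported in $x$. For coefficients growing like $\log^\gamma|u|$, the answer is
yes if $\gamma<2$ and in general no if $\gamma>2$. Hence conservation of energy
and subcritical growth do not imply solvability. We give an explicit
cubic--quintic medium whose branch of solutions collapses at a finite amplitude,
with no solution beyond it. In $\R^3$, we modify any focusing Kerr medium above an
arbitrarily high intensity so that it stays focusing, stays below the Kerr law,
and admits no solution for any large plane wave. The proofs rest on a first order
reduction of the radial equation, a convexity estimate for the nonradial part of
a solution, and a nonlinear weighted energy inequality.
\end{abstract}
\maketitle

\section{Introduction}

Monochromatic waves $e^{-ikt}u(x)$ in a medium whose refractive index depends on
the local intensity are described by the nonlinear Helmholtz equation
\begin{equation}\label{nlh}
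-\Delta u-k^2u=f(x,u)\quad\text{in }\R^N,\qquad f(x,u)=g(x,|u|)\,u .
\end{equation}
Throughout, $N\ge2$ and $k>0$. We call $g:\R^N\times[0,\infty)\to\R$ a
\emph{lossless medium} if $g(x,s)$ is measurable in $x$, continuous in $s$,
bounded for bounded $s$, and zero for $x$ outside a fixed ball. Since $g$ is
real, such a medium neither absorbs nor produces energy. The standard example is
the Kerr law $g=Q(x)s^2$.

An \emph{incident wave} is a bounded solution $\phi$ of $\Delta\phi+k^2\phi=0$ in
$\R^N$. Examples are the plane waves $e^{ikx\cdot\xi}$, $|\xi|=1$, and their
average over all directions, the spherical wave
\[
\psi(x)=\Gamma(\tfrac N2)\Big(\frac{2}{k|x|}\Big)^{\nu}J_\nu(k|x|),
\qquad \nu:=\frac{N-2}{2}.
\]
A \emph{scattering solution} for $\phi$ is a bounded solution $u$ of \eqref{nlh}
such that $u-\phi$ satisfies Sommerfeld's outgoing radiation condition.
Equivalently,
\begin{equation}\label{LS}
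u=\phi+\Phi_k*f(\cdot,u)\qquad\text{in }L^\infty(\R^N),
\end{equation}
where $\Phi_k(x)=\frac i4\big(\frac{k}{2\pi|x|}\big)^{\nu}H^{(1)}_\nu(k|x|)$ is
the outgoing fundamental solution.

For small incident waves, \eqref{LS} can be solved by contraction, see
\cite{Ja,Fu,GKM}. Related small data results are in \cite{Gu,GHSZ} for
nonlinearities without spatial decay and in \cite{WZ,An} for formulations on
bounded domains. Chen, Ev\'equoz and Weth \cite{CEW} removed the smallness
assumption in two situations. The first is that of linearly bounded
nonlinearities \cite[Theorem 1.2]{CEW}. Notably, an asymptotically linear
nonlinearity with a real coefficient needs no nonresonance condition. The second
is that of defocusing subcritical powers whose support has small diameter
\cite[Theorem 1.6]{CEW}. For subcritical powers of either sign they also found an
unbounded continuum of solutions for the incident waves $\lambda\phi$,
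$\lambda\ge0$ \cite[Theorem 1.5]{CEW}, and they left open whether it can blow up
at a finite value of $\lambda$.

These results suggest the following question. \emph{Does a lossless medium of
subcritical growth have a scattering solution for every incident wave?} We show
that the answer is negative, and we find the rate of growth at which solvability
is lost. For $\gamma>0$, let $\cG_\gamma$ be the class of lossless media
$g\in C^1(\R^N\times[0,\infty))$ which satisfy, for some $C>0$,
\[
|g(x,s)|+|\nabla_xg(x,s)|\le C\log^\gamma(2+s),\qquad
s\,|\partial_sg(x,s)|\le C\log^{\gamma-1}(2+s).
\]
It contains $Q(x)\log^\gamma(2+s)$ for every $Q\in C^1_c(\R^N,\R)$. No sign or
monotonicity is required.

\begin{theorem}\label{thm:threshold}
Let $N\ge2$ and $k>0$.
\begin{enumerate}
\item[(i)] Let $0<\gamma<2$ and $g=g_1+g_2$, where $g_1\in\cG_\gamma$ and $g_2$
is a lossless medium with $|g_2(x,s)|\le C\log^{3\gamma/4}(2+s)$. Then every
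incident wave $\phi$ has a scattering solution. For each $\eps>0$, all scattering
solutions satisfy $\|u\|_\infty\le C_\eps(1+\|\phi\|_\infty)^{1+\eps}$.
\item[(ii)] Let $\gamma>2$. Then there are $g\in\cG_\gamma$ and $\lambda_*>0$
such that $\lambda\psi$ has no scattering solution for any
$\lambda\ge\lambda_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
The term $g_2$ allows for a bounded measurable linear index, and for media with
no regularity at all which grow more slowly than a power $\log^{\gamma'}s$ with
$\gamma'<\frac32$. In (ii), and in Theorems \ref{thm:cq}--\ref{thm:kerr}, no
symmetry or size restriction is placed on the solutions that are excluded.
\end{remark}

The mechanism behind (ii) is already present for polynomial nonlinearities, where
everything can be computed. For $R>0$ let
\begin{equation}\label{eta}
\eta(x)=\exp\Big(-\frac{3|x|^2}{R^2-|x|^2}\Big)\ \text{ for }|x|<R,
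\qquad \eta(x)=0\ \text{ for }|x|\ge R.
\end{equation}

\begin{theorem}\label{thm:cq}
Let $N\ge2$ and $kR\le1$. Define $Q,P\in C^\infty_c(\R^N,\R)$ by
\[
Q=-\frac{\operatorname{div}(\psi^2\nabla\eta)}{2\psi^4},\qquad
P=\frac{3|\nabla\eta|^2}{4\psi^4}\qquad\text{in }B_R,
\]
and by zero elsewhere, and let $f(x,u)=Q(x)|u|^2u-P(x)|u|^4u$. For
$0\le\lambda<1$, the only scattering solution for $\lambda\psi$ is
\[
u_\lambda=\frac{\lambda\psi}{\sqrt{1-\lambda^2\eta}} .
\]
For $\lambda\ge1$ there is none.
\end{theorem}

Thus the whole solution set is one curve. It is unbounded, it lies over $[0,1)$,
and it ends in a singularity of order $|x|^{-1}$ at the origin. This is the kind
of blow-up contemplated in \cite{CEW}, here for a sum of two powers.

Our next theorem shows that nonexistence is not tied to a symmetric incident
wave, and that it occurs in focusing media.

\begin{theorem}\label{thm:power}
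Let $N\ge2$, $k>0$ and $p>2$. There are a smooth lossless medium $g$ with
$|g(x,s)|\le s^{p-2}$ and constants $C>0$, $\vartheta<1$ such that every incident
wave which has a scattering solution satisfies
\[
|\phi(0)|\le C(1+\|\phi\|_\infty)^{\vartheta}.
\]
In particular, if $\phi(0)\ne0$, then $\lambda\phi$ has no scattering solution
for large $|\lambda|$. If $N\ge3$ and $p\ge\frac{2(N-1)}{N-2}$, one can take
$g\ge0$.
\end{theorem}

For $N=3$ the last exponent is $p=4$, the Kerr exponent. In this case one medium
works at all frequencies, and it can be made to agree with a given Kerr medium on
any bounded range of intensities.

\begin{theorem}\label{thm:kerr}
Let $Q\in L^\infty(\R^3)$ be nonnegative and compactly supported, with a positive
lower bound near some point $x_0$. For every $M>0$ there is a lossless medium $g$
with
\[
0\le g(x,s)\le Q(x)s^2\ \text{ for all }s,\qquad g(x,s)=Q(x)s^2\ \text{ for }s\le M,
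\]
and with the following property. For every $k>0$ there is $C>0$ such that every
incident wave which has a scattering solution satisfies
\[
|\phi(x_0)|\le C\,(2+\|\phi\|_\infty)^{1/2}\log(2+\|\phi\|_\infty).
\]
In particular, no plane wave of large amplitude has a scattering solution.
\end{theorem}

We do not decide the borderline case $\gamma=2$. Nor do we decide whether the
focusing pure power $Q(x)|u|^{p-2}u$ has a solution for every incident wave. Our
examples are specially tuned and are not monotone in the intensity.
Theorem~\ref{thm:kerr} does show that solvability for the Kerr law cannot follow
from its sign, its growth bound and its form at bounded intensities alone.

Let us describe the proofs and their sources. In our examples, the regular radial
solutions satisfy a first order equation, in the manner of Bogomol'nyi \cite{Bo},
and this keeps them bounded away from the origin however large they are at the
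origin. The condition needed for this is that of Keller \cite{Ke} and Osserman
\cite{Os}. Designing inhomogeneous coefficients so as to obtain exact solutions
is a familiar device, see e.g.\ \cite{BPVT}. The main point is to exclude all
other solutions. For this we keep the derivative of the nonlinearity below the
Hardy constant $N^2/4$ of functions with zero spherical means. This resembles the
symmetry theorem of Lazer and McKenna \cite{LM}. For a general incident wave, the
nonradial part enters the equation for the spherical mean only quadratically, and
it decays fast enough towards the origin to leave the first order structure
intact.

For existence we follow \cite{CEW} in using Schaefer's theorem, but the a priori
bound is different. We use a weighted radial energy of the type introduced by
Kato \cite{Ka}, see also \cite{Da}, together with a passage from far field to
near field as in \cite{Bu}. Treating $g(x,|u|)$ as a bounded potential would cost
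the exponent $\frac23$ of \cite{BK} and would only reach $\gamma<\frac32$. We
avoid this loss by keeping the primitive of the nonlinearity in the energy, an
idea used for sublinear unique continuation in \cite{SW,Ru}. The exponents
$\frac32$ and $2$ also occur in the controllability of semilinear equations
\cite{Zu,FZ}.

Section~\ref{sec:out} contains two estimates for outgoing waves.
Section~\ref{sec:non} is devoted to the nonexistence results, and
Section~\ref{sec:apriori} to the a priori bound. The theorems above are deduced
in Section~\ref{sec:proofs}.

\section{Estimates for outgoing waves}\label{sec:out}

We write $r=|x|$, and we regard radial functions as functions of $r$. Let
$d\theta$ be the rotation invariant probability measure on $S=S^{N-1}$. We put
\[
u^\circ(r)=\int_Su(r\theta)\,d\theta,\qquad u^\perp=u-u^\circ,\qquad
\|u\|_r^2=\int_S|u(r\theta)|^2\,d\theta .
\]
We identify $\C$ with $\R^2$, with scalar product
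$\langle z_1,z_2\rangle=\Re(z_1\overline{z_2})$. Derivatives of maps $\C\to\C$
are real derivatives. For a map $w\mapsto q(|w|)w/|w|$ with $q$ real, the
derivative is symmetric, with eigenvalues $q'(|w|)$ and $q(|w|)/|w|$.

Every incident wave satisfies $\phi^\circ=\phi(0)\psi$ and
$\|\nabla\phi\|_\infty\le C\|\phi\|_\infty$. From
$\psi(r)=\int_S\cos(kr\theta_1)\,d\theta$ we see that
\begin{equation}\label{psi}
\tfrac12\le\psi\le1\quad\text{and}\quad\psi'\le0\qquad\text{for }kr\le1 .
\end{equation}

In this section, $F\in L^\infty(\R^N)$ vanishes outside $B_R$, and $z=\Phi_k*F$.
Then $z$ is bounded, belongs to $C^1\cap W^{2,q}_{\rm loc}$ for all $q<\infty$,
and solves $-\Delta z-k^2z=F$. Writing $H_\mu=H^{(1)}_\mu$, we have
\begin{equation}\label{expansion}
z(r\theta)=r^{-\nu}\sum_{\ell\ge0}H_{\ell+\nu}(kr)Z_\ell(\theta)
\qquad\text{for }r\ge R,
\end{equation}
with spherical harmonics $Z_\ell$ of degree $\ell$, see \cite{CK}. We use three
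classical facts, valid for $\mu\ge0$ and $s>0$ (see \cite{Wa}; the second follows
from Nicholson's formula in \S13.73 there):
\begin{equation}\label{hankel}
\Im\big(\overline{H_\mu(s)}H_\mu'(s)\big)=\frac2{\pi s},\qquad
\frac{d}{ds}|H_\mu(s)|^2<0,\qquad
H_\mu(s)\sim\frac{\Gamma(\mu)}{i\pi}\Big(\frac2s\Big)^\mu .
\end{equation}
The last relation holds as $\mu\to\infty$, locally uniformly in $s>0$.

\begin{lemma}\label{lem:near}
The number $I=\Im\int\overline Fz\,dx$ is nonnegative. There is $C=C(N,k,R)$ such
that, for every integer $L\ge1$,
\[
\sup_{|x|=3R}\big(|z|+|\nabla z|\big)\le(CL)^L\sqrt I+C\,2^{-L}\|z\|_\infty .
\]
\end{lemma}

\begin{proof}
By Green's formula and the first identity in \eqref{hankel},
\[
I=\Im\int_{\partial B_{2R}}\overline z\,\partial_rz
=\frac{2|S^{N-1}|}{\pi}\sum_{\ell\ge0}\|Z_\ell\|^2_{L^2(d\theta)} .
\]
The $H_\mu$ have no positive zeros. So the asymptotics in \eqref{hankel} give,
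for $2R\le r\le4R$,
\[
|H_{\ell+\nu}(kr)|\le(CL)^L\ \ (\ell<L),\qquad
|H_{\ell+\nu}(kr)|\le C2^{-\ell}|H_{\ell+\nu}(kR)|\ \ (\ell\ge0).
\]
Splitting \eqref{expansion} at $\ell=L$, we get
$\|z\|_r\le(CL)^L\sqrt I+C2^{-L}\|z\|_R$ for these $r$. Interior estimates for
the Helmholtz equation in $\{2R<r<4R\}$ finish the proof.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $F$ be locally Lipschitz in $B_R$. Suppose that, for a function $\mu$ and a
constant $D\ge0$,
\[
r^2\int_S\langle F,z^\perp\rangle(r\theta)\,d\theta
\le\mu(r)\|z^\perp\|_r^2+D\,r^{\frac12-\nu}\|z^\perp\|_r
\qquad\text{for }0<r<R.
\]
\begin{enumerate}
\item[(i)] If $D=0$ and $\mu(r)+k^2r^2\le\frac{N^2}4$ on $(0,R)$, then $z$ is
radial.
\item[(ii)] If $\mu(r)+k^2r^2\le\frac{N^2}4-\frac12$ on $(0,R)$, then
$\|z^\perp\|_r\le4D\,r^{\frac12-\nu}$ on $(0,R]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $z\in C^2(B_R)$. In the variable $\tau=\log r$, the function
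$U=r^\nu z^\perp$ satisfies
\[
U_{\tau\tau}=(\nu^2-\Delta_S-k^2r^2)U-r^{\nu+2}F^\perp .
\]
Let $y=\|U\|_r$. Where $y>0$, we have
$yy_{\tau\tau}\ge\int_S\langle U_{\tau\tau},U\rangle\,d\theta$. On functions of
mean zero, $-\Delta_S\ge N-1$, and $\nu^2+N-1=N^2/4$. Hence
\[
y_{\tau\tau}\ge\Big(\frac{N^2}4-k^2r^2-\mu\Big)y-Dr^{1/2}
\qquad\text{where }y>0,\ r<R .
\]
Put $Y=4Dr^{1/2}$, so that $Y_{\tau\tau}=Dr^{1/2}$. In both cases it follows that
$(y-Y)_{\tau\tau}\ge0$ where $y>Y$. Therefore $(y-Y)_+$ is convex on
$(-\infty,\log R]$. It is also bounded, so it is nondecreasing.

If it does not vanish identically, then at $r=R$ we have $y>0$ and
$y_\tau\ge Y_\tau\ge0$. Note that $y$ is differentiable there because $z\in C^1$.
On the other hand,
\[
y^2=\sum_{\ell\ge1}|H_{\ell+\nu}(kr)|^2\|Z_\ell\|^2_{L^2(d\theta)}
\qquad\text{for }r\ge R,
\]
and each nonzero term has a negative derivative by \eqref{hankel}. This gives
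$y_\tau<0$ at $r=R$, a contradiction. So $y\le Y$ for $r\le R$. In case (i) this
also shows that $Z_\ell=0$ for $\ell\ge1$.
\end{proof}

\section{Nonexistence of scattering solutions}\label{sec:non}

\subsection{Exactly solvable media}\label{sec:exact}
Let $h:[0,\infty)\to[0,\infty)$ be convex and positive on $(0,\infty)$, with
\begin{equation}\label{h}
h,\ hh'\in C^1([0,\infty)),\qquad h(0)=h'(0)=0,\qquad
\int_1^\infty\frac{ds}{h(s)}<\infty .
\end{equation}
Then $T(s)=\int_s^\infty d\sigma/h(\sigma)$ is a decreasing bijection of
$(0,\infty)$. Let $X(w)=h(|w|)w/|w|$. Both $X$ and
$X'(w)X(w)=(hh')(|w|)w/|w|$ are $C^1$ maps of $\C$.

Let $kR\le1$, let $\eta$ be as in \eqref{eta}, and put
\[
A=-\psi^{-2}\operatorname{div}(\psi^2\nabla\eta),\qquad b=-\eta'(r)
\qquad\text{in }B_R .
\]
We define a lossless nonlinearity by
\begin{equation}\label{fh}
f(x,u)=\psi\,\big[A\,X(w)-b^2X'(w)X(w)\big],\qquad w=u/\psi,
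\end{equation}
for $|x|<R$, and by $f=0$ for $|x|\ge R$.

\begin{proposition}\label{prop:exact}
Let $f$ be given by \eqref{fh}, and let $\lambda_*=T^{-1}(1)$. For
$0<\lambda<\lambda_*$, the only scattering solution for $\lambda\psi$ is
\[
u_\lambda=\psi\;T^{-1}\big(T(\lambda)-\eta\big).
\]
For $\lambda=0$ the only one is $u=0$. For $\lambda\ge\lambda_*$ there is none.
\end{proposition}

\begin{proof}
\emph{Step 1: every solution is radial.} Let $0<r<R$ and $\xi=r^2/R^2$. Then
$b=6rR^{-2}(1-\xi)^{-2}\eta>0$, and
\[
\frac{rb'}{b}=1+\frac{4\xi}{1-\xi}-\frac{6\xi}{(1-\xi)^2}\le1-2\xi .
\]
By \eqref{psi},
\[
\frac{rA}b=\frac{rb'}b+N-1+\frac{2r\psi'}\psi\le N-2\xi .
\]
Since $N\ge2$ and $k^2r^2\le\xi\le1$, it follows that
\begin{equation}\label{mu}
\mu(r):=\frac{r^2A_+^2}{4b^2}\le\frac{N^2}4-\xi(N-\xi)\le\frac{N^2}4-k^2r^2 .
\end{equation}
With $s=|u|/\psi$, the eigenvalues of $\partial_uf(x,u)$ are
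\[
Ah'(s)-b^2(hh')'(s)\qquad\text{and}\qquad A\frac{h(s)}s-b^2\frac{h(s)h'(s)}s .
\]
Convexity gives $(hh')'\ge h'^2$ and $h'\ge h/s\ge0$. So both eigenvalues are at
most $\max_{\sigma\ge0}(A\sigma-b^2\sigma^2)=\mu(r)/r^2$.

Now let $u$ be a scattering solution for $\lambda\psi$, and let
$z=u-\lambda\psi$. Then $z^\perp=u^\perp$. Since $f(x,u^\circ)$ is radial,
\[
\int_S\langle f(x,u),z^\perp\rangle\,d\theta
=\int_S\langle f(x,u)-f(x,u^\circ),u-u^\circ\rangle\,d\theta
\le\frac{\mu(r)}{r^2}\|z^\perp\|_r^2 .
\]
By \eqref{mu} and Lemma~\ref{lem:convex}(i), $u$ is radial.

\emph{Step 2: reduction to first order.} On $(0,R)$, the function $w=u/\psi$
satisfies
\[
-(\psi^2r^{N-1}w')'=\psi^2r^{N-1}\big[AX(w)-b^2X'(w)X(w)\big].
\]
Moreover $(\psi^2r^{N-1}b)'=\psi^2r^{N-1}A$. Hence
$d=\psi^2r^{N-1}\big(w'+bX(w)\big)$ solves the linear equation
\[
d'=b\,X'(w)\,d .
\]
Its coefficient is bounded and $d(0)=0$. So $d\equiv0$, that is,
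\begin{equation}\label{first}
w'=\eta'X(w)\qquad\text{on }[0,R].
\end{equation}
In particular $w'(R)=0$, so the Wronskian of $u$ and $\psi$ vanishes at $R$. For
$r\ge R$ we have $u=\lambda\psi+c\Phi_k$, and $\psi$ and $\Phi_k$ are linearly
independent. Thus $c=0$ and $w(R)=\lambda$.

If $\lambda=0$, then \eqref{first} gives $w\equiv0$. If $\lambda>0$, it gives
$w>0$ and $T(w)=T(\lambda)-\eta$. As $\eta(0)=1$ and $w(0)<\infty$, this forces
$T(\lambda)>1$ and $u=u_\lambda$.

Conversely, let $T(\lambda)>1$. Then $u_\lambda/\psi$ satisfies \eqref{first}, so
$u_\lambda$ solves \eqref{nlh}. Since $u_\lambda-\lambda\psi$ has compact
support, $u_\lambda$ is a scattering solution.
\end{proof}

\subsection{General incident waves}\label{sec:general}
We now construct nonlinearities for which the first order structure survives
large nonradial perturbations. Fix $\beta>0$ with $\beta\ge N-2$, and put
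\[
a=2\beta+2-N=2(\beta-\nu)>0 .
\]

\begin{lemma}\label{lem:profile}
There are $G\in C_c^\infty(\R,\R)$ vanishing on $(-\infty,0]$, a smooth map
$K:\C\to\C$ and $\rho\ge1$ such that, with $W(v)=G(\log|v|)v$, the following hold
for all $v,\tilde v\in\C$:
\begin{enumerate}
\item[(a)] $W(v)+\beta(\beta+2-N)v=aK(v)-K'(v)K(v)$;
\item[(b)] $\langle W(v)-W(\tilde v),v-\tilde v\rangle
\le(\nu^2+\frac14)|v-\tilde v|^2$;
\item[(c)] $\langle K'(v)\tilde v,\tilde v\rangle\ge-\frac12|\tilde v|^2$;
\item[(d)] $K(v)=\beta v$ for $|v|\le1$, and $K(v)=0$ for
$\rho\le|v|\le\rho+1$.
\end{enumerate}
If $\beta=N-2$, then $G\ge0$.
\end{lemma}

\begin{proof}
Choose a smooth function $m:\R\to[0,\beta]$ which vanishes on $(-\infty,0]$ and
equals $\beta$ on an interval $[\log\rho,\log\rho+1]$. If $\beta=N-2$, take $m$
nondecreasing. Otherwise take $m$ with compact support. By dilation we can make
$\eps=\|m'\|_\infty+\|m''\|_\infty$ as small as we wish. Put
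\[
K(v)=\big(\beta-m(\log|v|)\big)v,\qquad G=m(N-2-m)+(\beta-m)m' .
\]
In both cases $G$ has compact support, and (d) holds. If $\beta=N-2$, then
$G=(\beta-m)(m+m')\ge0$.

Since $K'(v)K(v)=(\beta-m-m')(\beta-m)v$, (a) is the identity
\[
(\beta-m)(a-\beta+m+m')=G+\beta(\beta+2-N).
\]
The eigenvalues of $K'$ are $\beta-m$ and $\beta-m-m'$, and both are at least
$-\eps$. The eigenvalues of $W'$ are $G$ and $G+G'$. Both are at most
$\nu^2+C\eps$, because $m(N-2-m)\le\nu^2$ and
\[
G'=(N-2-2m)m'-m'^2+(\beta-m)m''.
\]
So (b) and (c) hold for small $\eps$.
\end{proof}

We transplant $W$ to a ball by an Emden--Fowler change of variables, and we treat
two cases together.

\smallskip
\emph{Case A.} Here $N$ and $\beta$ are as above. Put $k_0=k$, $\omega=\psi$ and
$R_0=\frac1{2k}$. With $J(r)=\int_r^{1/k}\psi(s)^{-2}s^{1-N}ds$, let
\[
t(r)=-J(r)\ \text{ if }N=2,\qquad
t(r)=-\frac{\log\big((N-2)J(r)\big)}{N-2}\ \text{ if }N\ge3 .
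\]

\emph{Case B.} Here $N=3$ and $\beta=1$. Put $k_0=0$, $\omega=1$, $R_0=1$ and
$t(r)=\log r$. These choices do not depend on $k$.

\smallskip
In both cases $(\Delta+k_0^2)\omega=0$ and $t'=e^{(N-2)t}\omega^{-2}r^{1-N}$.
Moreover $rt'\to1$ as $r\to0$, and $rt'$ and $e^t/r$ lie between positive
constants on $(0,R_0]$. Let $\varrho=e^{\beta t}/\omega$, which is comparable to
$r^\beta$. A direct computation gives, for functions $V=V(t)$,
\begin{equation}\label{EF}
(\Delta+k_0^2)\frac{V}{\varrho}
=\frac{t'^2}{\varrho}\Big(\ddot V-a\dot V+\beta(\beta+2-N)V\Big),
\end{equation}
where dots denote derivatives in $t$. For $0<|x|\le R_0$ define
\begin{equation}\label{f0}
f_0(x,u)=\frac{t'^2}{\varrho}\,W(\varrho u)=t'^2\,G\big(\log(\varrho|u|)\big)\,u .
\end{equation}
This vanishes unless $\varrho|u|\ge1$. So $f_0$ extends by zero to a smooth
function on $B_{R_0}\times\C$. Since $W\in C_c^\infty(\C)$,
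\begin{equation}\label{f0bounds}
|f_0(x,u)|\le Cr^{-2-\beta},\qquad
|f_0(x,u)-f_0(x,\tilde u)|\le Cr^{-2}|u-\tilde u| .
\end{equation}

\begin{proposition}\label{prop:general}
Let $f(x,u)=g(x,|u|)u$ with a lossless medium $g$. Suppose that $f-1_{B_R}f_0$ is
bounded on $\R^N\times\C$ for some $R\in(0,R_0]$. In Case A, suppose also that
$f=f_0$ for $x$ near $0$. Then there is $C>0$ such that every incident wave which
has a scattering solution satisfies
\[
|\phi(0)|\le C\Lambda^{\frac{\beta}{\beta+1}}\log\Lambda,\qquad
\Lambda=2+\|\phi\|_\infty .
\]
\end{proposition}

\begin{proof}
By \eqref{f0bounds}, the hypothesis is preserved when $R$ is decreased. So we may
assume that
\begin{equation}\label{smallR}
(\nu^2+\tfrac14)(rt')^2+k^2r^2\le\nu^2+\tfrac12\le\tfrac{N^2}4-\tfrac12
\qquad\text{for }0<r\le R,
\end{equation}
and, in Case A, that the bounded function $f_1=f-1_{B_R}f_0$ vanishes for
$|x|<R$. Let $u$ be a scattering solution for $\phi$. The constants $C$ below are
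independent of $\phi$ and $u$. Put
\[
v=\varrho u,\qquad r_1=R\Lambda^{-1/(\beta+1)} .
\]

\emph{Step 1: the nonradial part.} We claim that
\begin{equation}\label{vperp}
\|v^\perp\|_r^2\le C(r/r_1)^{a+1}\qquad\text{for }0<r\le r_1 .
\end{equation}
Write $u=\tilde\phi+z$, where
\[
\tilde\phi=\phi+\Phi_k*f_1(\cdot,u),\qquad z=\Phi_k*\big(1_{B_R}f_0(\cdot,u)\big).
\]
Since $f_1$ is bounded and compactly supported in $x$, we have
$|\nabla\tilde\phi|\le C\Lambda$ in $B_R$. Hence
\begin{equation}\label{phiperp}
|\tilde\phi^\perp|\le C\Lambda r\le Cr_1^{-\beta}(r/r_1)\qquad\text{in }B_R.
\end{equation}
Let $\tilde u=u^\circ+\tilde\phi^\perp$, so that $u-\tilde u=z^\perp$. As
$f_0(x,u^\circ)$ is radial,
\begin{align*}
\int_S\langle f_0(x,u),z^\perp\rangle\,d\theta
&=\int_S\langle f_0(x,u)-f_0(x,\tilde u),z^\perp\rangle\,d\theta\\
&\qquad+\int_S\langle f_0(x,\tilde u)-f_0(x,u^\circ),z^\perp\rangle\,d\theta .
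\end{align*}
By Lemma~\ref{lem:profile}(b), the first term is at most
$(\nu^2+\frac14)t'^2\|z^\perp\|_r^2$. For the second term we use
\eqref{f0bounds}, \eqref{phiperp} and $-\beta\le\frac12-\nu\le1$. They give, for
all $r<R$,
\[
r^2|f_0(x,\tilde u)-f_0(x,u^\circ)|
\le Cr_1^{-\beta}\min\big\{r/r_1,\,(r/r_1)^{-\beta}\big\}
\le Cr_1^{-\beta}(r/r_1)^{\frac12-\nu}.
\]
By \eqref{smallR}, Lemma~\ref{lem:convex}(ii) applies and yields
$\|z^\perp\|_r\le Cr_1^{-\beta}(r/r_1)^{\frac12-\nu}$. For $r\le r_1$ the same
bound holds for $\tilde\phi^\perp$, by \eqref{phiperp}. Multiplying by
$\varrho\le Cr^\beta$ and squaring, we obtain \eqref{vperp}.

\emph{Step 2: the spherical mean.} Consider $V=v^\circ$ as a function of $t$.
Averaging \eqref{nlh} over spheres and using \eqref{EF}, we get, for almost every
$r<R$,
\[
\ddot V-a\dot V+\beta(\beta+2-N)V+W(V)=E,
\]
where
\[
E=W(V)-W(v)^\circ-t'^{-2}\big[\varrho\,f_1(\cdot,u)^\circ+(k^2-k_0^2)V\big].
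\]
The linear term in the Taylor expansion of $W$ at $V$ has mean zero, so
$|W(V)-W(v)^\circ|\le C\|v^\perp\|_r^2$. The square bracket vanishes in Case A. In
Case B it contributes at most $Cr^2(1+|V|)$, and $a+1=2$. Together with
\eqref{vperp}, this shows that
\begin{equation}\label{E}
|E|\le C(r/r_1)^{a+1}\qquad\text{whenever }r\le r_1\text{ and }|V|\le\rho+1 .
\end{equation}

Let $d=\dot V-K(V)$. By Lemma~\ref{lem:profile}(a),
\[
\dot d=\big(a-K'(V)\big)d+E,
\]
and so $\frac{d}{dt}|d|\le(a+\frac12)|d|+|E|$ by Lemma~\ref{lem:profile}(c).

Since $u$ is bounded, $v\to0$ as $r\to0$. Thus, on some small ball which may
depend on $u$, we have $f_0(x,u)=0$ and
\[
d=\dot V-\beta V=e^{\beta t}\,\partial_t(u^\circ/\omega).
\]
In Case A, $u^\circ=u(0)\psi$ on this ball, so $d=0$ there. In Case B, $\Delta u$
is bounded, so $(u^\circ)'=O(r)$ and $d=O(r^3)$. In both cases
$e^{-(a+1/2)t}d\to0$ as $t\to-\infty$. Gronwall's inequality and \eqref{E} now
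give
\begin{equation}\label{d}
|d|\le C_1(r/r_1)^{a+1}
\end{equation}
at every $r\le r_1$ such that $|V|\le\rho+1$ at all smaller radii. Here $C_1$ is
independent of $\phi$ and $u$.

Fix $\delta\in(0,1)$, independent of $\phi$ and $u$, so small that
$r_2=\delta r_1$ satisfies
\[
C_1\int_0^{r_2}(r/r_1)^{a+1}\,t'(r)\,dr<1 .
\]
We claim that $|V|<\rho+1$ for $r\le r_2$. Otherwise, consider the first radius
at which $|V|=\rho+1$, and the last radius before it at which $|V|=\rho$. Between
the two, $K(V)=0$ by Lemma~\ref{lem:profile}(d), so $\dot V=d$. By \eqref{d},
$|V|$ increases by less than $1$ on this interval, which is a contradiction.

Hence $|V|+|\dot V|\le C$ at $r=r_2$. Since $u^\circ=V/\varrho$, this means that
\begin{equation}\label{cauchy}
|u^\circ(r_2)|+r_2\,|(u^\circ)'(r_2)|\le Cr_2^{-\beta}.
\end{equation}

\emph{Step 3: recovering $\phi(0)$.} The Wronskian
$\Theta=r^{N-1}\big((u^\circ)'\Phi_k-u^\circ\Phi_k'\big)$ satisfies
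\[
\Theta'=-r^{N-1}\Phi_k\,f(\cdot,u)^\circ .
\]
Choose $R'$ such that $f=0$ for $r\ge R'$. For $r\ge R'$ we have
$u^\circ=\phi(0)\psi+c\Phi_k$. Hence $\Theta(R')=c_0\phi(0)$, where $c_0\neq0$ is
the Wronskian of $\psi$ and $\Phi_k$. For $r\le R'$,
\[
|\Phi_k|\le Cr^{2-N}\log(2+1/r),\qquad|\Phi_k'|\le Cr^{1-N},\qquad
|f(x,u)|\le Cr^{-2-\beta}.
\]
With \eqref{cauchy} we conclude that
\[
|c_0\phi(0)|\le|\Theta(r_2)|+C\int_{r_2}^{R'}r^{-1-\beta}\log(2+1/r)\,dr
\le Cr_2^{-\beta}\log(2+1/r_2).
\]
As $r_2=\delta R\Lambda^{-1/(\beta+1)}$, this is the assertion.
\end{proof}

\section{A priori bounds for solutions}\label{sec:apriori}

The existence theorem rests on the following estimate.

\begin{proposition}\label{prop:apriori}
There are $\eps_0\in(0,\frac12]$ and $C>0$, depending only on $N$, $k$ and $R$,
with the following property. Let $g_1\in C^1$ and $g_2$ be lossless media which
vanish for $|x|\ge R$, and let $u$ be a scattering solution for $\phi$ in the
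medium $g=g_1+g_2$. Let $n\ge2$ be such that, for $0\le s\le\|u\|_\infty$,
\begin{equation}\label{n}
|g_1|+|\nabla_xg_1|\le\eps_0n^2,\qquad s|\partial_sg_1|\le\eps_0n,\qquad
|g_2|\le\eps_0n^{3/2}.
\end{equation}
Then $\|u\|_\infty\le n^{Cn}\|\phi\|_\infty$.
\end{proposition}

We first bound the solution inside the medium by its values outside.

\begin{lemma}\label{lem:energy}
If $\eps_0$ is small enough, then under the assumptions of
Proposition~\ref{prop:apriori},
\[
\int_{B_R}|x|\,|u|^2\,dx\le e^{Cn}\sup_{|x|=3R}\big(|u|^2+|\nabla u|^2\big).
\]
\end{lemma}

\begin{proof}
Let $\tau=\log r$ and $w=r^{N/2}e^{nr}u$. Equation \eqref{nlh} becomes
\begin{equation}\label{w}
w_{\tau\tau}-2(1+nr)w_\tau+\Delta_Sw+c\,w+r^2g(x,|u|)w=0,
\end{equation}
where $c=(n^2+k^2)r^2+nr+1-\nu^2$. Note that $c_\tau\ge2n^2r^2+nr$. Put
$G_1(x,s)=\int_0^sg_1(x,\sigma)\sigma\,d\sigma$ and
\[
\cE(\tau)=\int_S\Big(|w_\tau|^2-|\nabla_Sw|^2+c|w|^2
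+2r^{N+2}e^{2nr}G_1(x,|u|)\Big)\,d\theta .
\]
Since $u\in C^1\cap W^{2,2}_{\rm loc}$, the function $\cE$ is locally absolutely
continuous, and $\cE(\tau)\to0$ as $\tau\to-\infty$. We differentiate, using
\eqref{w} and
\[
r^Ne^{2nr}\langle u,u_\tau\rangle=\langle w,w_\tau\rangle-(\tfrac N2+nr)|w|^2 .
\]
The terms containing $g_1\langle w,w_\tau\rangle$ cancel, and we find
\[
\cE_\tau=\int_S\Big(4(1+nr)|w_\tau|^2-2r^2g_2\langle w,w_\tau\rangle
+c_\tau|w|^2+r^{N+2}e^{2nr}\,\Xi\Big)\,d\theta,
\]
where
\[
\Xi=(N+2nr)\big(2G_1-g_1|u|^2\big)+4G_1+2x\cdot\nabla_xG_1 .
\]
Both $\Xi$ and $g_2$ vanish for $r\ge R$. Since
\[
2G_1(x,s)-g_1(x,s)s^2=-\int_0^s\sigma^2\partial_sg_1(x,\sigma)\,d\sigma,
\]
\eqref{n} gives $|\Xi|\le C\eps_0n^2|u|^2$. Hence
$r^{N+2}e^{2nr}|\Xi|\le C\eps_0n^2r^2|w|^2$. Moreover,
\[
2r^2|g_2||w||w_\tau|\le4nr|w_\tau|^2+\frac{r^3g_2^2}{4n}|w|^2
\le4nr|w_\tau|^2+C\eps_0n^2r^2|w|^2 .
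\]
For small $\eps_0$, these two errors are absorbed by the term $2n^2r^2$ in
$c_\tau$. Therefore
\[
\cE_\tau\ge r\|w\|_r^2\ge r^{N+1}\|u\|_r^2 .
\]
We integrate over $\tau<\log3R$. Since
$\cE(\log3R)\le Cn^2e^{6nR}\sup_{|x|=3R}(|u|^2+|\nabla u|^2)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Let $M=\|u\|_\infty$ and $\delta=\|\phi\|_\infty$. We may assume that
$M>2\delta$. Put $F=g(x,|u|)u$ and $z=\Phi_k*F=u-\phi$. Then $|F|\le n^2|u|$ and
$M/2\le\|z\|_\infty\le2M$.

The kernel $\Phi_k$ lies in $L^{N/(N-1)}_{\rm loc}$ and is bounded away from the
origin. Hence
\[
M\le C\|F\|_{L^N(B_R)}\le Cn^2M^{1-\frac1N}\|u\|_{L^1(B_R)}^{1/N}.
\]
As $|x|^{-1}\in L^1(B_R)$, the Cauchy--Schwarz inequality and
Lemma~\ref{lem:energy} give
\begin{equation}\label{inside}
M\le Cn^{2N}\|u\|_{L^1(B_R)}\le e^{Cn}\sup_{|x|=3R}\big(|u|+|\nabla u|\big).
\end{equation}

Because $g$ is real, $\overline Fu$ is real. So
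\[
\Im\int\overline Fz\,dx=-\Im\int\overline F\phi\,dx\le Cn^2M\delta .
\]
Combining \eqref{inside} with Lemma~\ref{lem:near}, we obtain a constant $C_2$
such that, for all integers $L\ge1$,
\[
M\le e^{C_2n}\Big(\delta+(CL)^Ln\sqrt{M\delta}+2^{-L}M\Big).
\]
Take $L=\lceil C_2n/\log2\rceil+1$. Then the last term contributes at most $M/2$.
Since $\delta\le\sqrt{M\delta}$, we are left with $M\le n^{Cn}\sqrt{M\delta}$,
which proves the proposition.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
(i) Choose $R$ such that $g_1$ and $g_2$ vanish for $|x|\ge R$. The map
$u\mapsto f(\cdot,u)$ from $L^\infty(\R^N)$ to $L^{2N}(B_R)$ is bounded on bounded
sets, and it is continuous by dominated convergence. Convolution with $\Phi_k$ is
compact from $L^{2N}(B_R)$ to $L^\infty(\R^N)$, by the Arzel\`a--Ascoli theorem
and the decay of $\Phi_k$. By Schaefer's theorem \cite[\S9.2.2]{Ev}, it therefore
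suffices to bound the solutions of
\[
u=\sigma\big(\phi+\Phi_k*f(\cdot,u)\big),\qquad0\le\sigma\le1 .
\]
These are scattering solutions for $\sigma\phi$ in the medium $\sigma g$.

Let $M=\|u\|_\infty$. Since $\gamma-1<\gamma/2$, condition \eqref{n} holds for
$\sigma g_1$ and $\sigma g_2$ with
\[
n=C_0\log^{\gamma/2}(2+M),
\]
where $C_0$ is large and independent of $u$, $\phi$ and $\sigma$. Since
$\gamma<2$, we have $n\log n=o(\log M)$ as $M\to\infty$. So
Proposition~\ref{prop:apriori} gives
\[
M\le C_\eps(2+M)^\eps\|\phi\|_\infty\qquad\text{for every }\eps\in(0,1).
\]
Hence $2+M\le(2+C_\eps\|\phi\|_\infty)^{1/(1-\eps)}$. This proves both existence
and the stated bound.

(ii) Let $\ell(s)=\log(1+s)$ and $h=s\,\ell^{\gamma/2}$. Then
\[
h'=\ell^{\gamma/2}+\frac\gamma2\,\frac{s}{1+s}\,\ell^{\gamma/2-1}
\]
is increasing, and \eqref{h} holds because $\gamma>2$. The medium associated with
\eqref{fh} is $g(x,s)=A\,q_1(s/\psi)-b^2q_2(s/\psi)$, where
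\[
q_1=\ell^{\gamma/2},\qquad
q_2=\ell^\gamma+\frac\gamma2\,\frac{s}{1+s}\,\ell^{\gamma-1}.
\]
Both $q_j$ belong to $C^1([0,\infty))$, and they satisfy
$q_j\le C\log^\gamma(2+s)$ and $s|q_j'|\le C\log^{\gamma-1}(2+s)$. The
coefficients $A$ and $b^2=|\nabla\eta|^2$ are smooth and supported in
$\overline{B_R}$, where $\psi\ge\frac12$. Thus $g\in\cG_\gamma$, and
Proposition~\ref{prop:exact} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cq}]
Take $h(s)=s^3/2$ in Proposition~\ref{prop:exact}. Then $hh'=\frac34s^5$, so
\eqref{fh} is the stated nonlinearity. Moreover $T(s)=s^{-2}$, which gives
$\lambda_*=1$ and the formula for $u_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
We use Case A of Section~\ref{sec:general} with
$\beta=\max\{N-2,\frac2{p-2}\}$. Let $\chi\in C_c^\infty(B_{R_0})$ satisfy
$0\le\chi\le1$ and $\chi=1$ near $0$, and put
\[
\tilde g(x,s)=\chi(x)\,t'^2\,G\big(\log(\varrho s)\big).
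\]
This is a smooth lossless medium, and Proposition~\ref{prop:general} applies to
it. Where $\tilde g\ne0$, we have $s\ge cr^{-\beta}\ge cR_0^{-\beta}$ with a
constant $c>0$. Hence
\[
|\tilde g|\le Cr^{-2}\le Cs^{2/\beta}\le Cs^{p-2}.
\]
So $g(x,s)=\tilde g(x,\kappa s)$ satisfies $|g|\le s^{p-2}$ for small $\kappa>0$.
If $u$ is a scattering solution for $\phi$ in the medium $g$, then $\kappa u$ is
one for $\kappa\phi$ in the medium $\tilde g$. The asserted estimate follows for
any $\vartheta\in(\frac\beta{\beta+1},1)$. Finally, if $N\ge3$ and
$p\ge\frac{2(N-1)}{N-2}$, then $\beta=N-2$, and so $G\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kerr}]
We may assume that $x_0=0$ and that $Q\ge q>0$ in $B_R$, with $R\le1$. We use
Case B of Section~\ref{sec:general}, in which $G\ge0$. Let
$\chi\in C_c^\infty(B_R)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$. Let
$\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,M]$ and equal to $0$ on
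$[2M,\infty)$. Choose $\kappa>0$ with $\kappa^2\|G\|_\infty\le q$ and
$2M\kappa\le1$, and put
\[
g(x,s)=Q(x)\zeta(s)s^2+\chi(x)\,|x|^{-2}\,G\big(\log(\kappa|x|s)\big).
\]
This medium does not depend on $k$. The second term vanishes unless
$\kappa|x|s\ge1$. So it vanishes for $s\le2M$, and it lies between $0$ and
$\kappa^2\|G\|_\infty s^2\,1_{B_R}\le Q(x)s^2$. Hence $g$ has the stated bounds
and agrees with the Kerr law for $s\le M$.

If $u$ is a scattering solution for $\phi$, then $\kappa u$ is one for
$\kappa\phi$ in the medium $g(x,s/\kappa)$. The nonlinearity of that medium
differs from $1_{B_R}f_0$ by a bounded function. Proposition~\ref{prop:general}
with $\beta=1$ completes the proof.
\end{proof}

\end{document}
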